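# Chaotic tunneling at every Rabi coupling in atomic junctions with two bosonic species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the four-mode model of a Rabi-coupled binary condensate in a symmetric double well. For equal repulsive intra-species interactions $U$, any detuning and any Rabi coupling $\Omega\neq0$, we prove a dichotomy. If $U_{12}=U$, the junction is integrable and has zero topological entropy. Otherwise, for every sufficiently large atom number, the population imbalance can follow any prescribed sequence of left and right excursions, and the entropy is at least one fifth of the tunneling rate. We compute the scattering angle responsible for the chaos in closed form. For integer $U_{12}/U\neq1$ it vanishes at $\Omega=0$ and grows as $\Omega^2$. We also treat unequal intra-species interactions, and weak and strong Rabi coupling at fixed atom number.

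## 1. Introduction

In the two-mode approximation, a single condensate in a double well is integrable, and a separatrix divides Josephson oscillations from self-trapping [1]. With two species, irregular motion appears in simulations [2]. If a resonant field converts one species into the other, their populations are no longer separately conserved and four modes are needed [3]. Mazzarella, Malomed, Salasnich, Salerno and Toigo [4] studied this system and observed numerically that the motion becomes more complex as the Rabi coupling grows. Chaotic oscillations were also found in simulations of polariton junctions [5]. The analytic evidence known to us consists of Melnikov calculations for one junction driven by a modulation or by one oscillator [6]. We know of no proof of chaos for the Rabi-coupled junction, and no determination of the couplings for which it occurs.

The difficulty is that the relevant equilibrium has one hyperbolic and two elliptic degrees of freedom. With one elliptic degree of freedom, nontrivial scattering along a homoclinic loop produces horseshoes [7]. With two, it produces homoclinic orbits to invariant tori [8], but these do not by themselves give positive entropy. The Rabi term lets the population of a species drift, and the drift can carry an orbit out of the chaotic layer. Homburg, Lamb and Turaev [9] overcame such a drift for a one-dimensional neutral direction in reversible systems. We control it for all times by a variational argument adapted from the theory of twist maps [10].

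Section 2 fixes the model, and Section 3 computes the scattering along the separatrix. Section 4 contains the theorems, and Section 5 summarizes them and their limits. The general criterion for chaos on which they rest is proved in the Appendix.

## 2. The model

Let $\psi_i^w$ be the amplitude of species $i=1,2$ in well $w=L,R$. With $\hbar=1$, the equations are $i\dot\psi=\partial H/\partial\bar\psi$, where

$$
\begin{aligned}
H=\sum_w\Big[&\tfrac{U_1}{2}|\psi_1^w|^4+\tfrac{U_2}{2}|\psi_2^w|^4+U_{12}|\psi_1^w|^2|\psi_2^w|^2+\delta|\psi_2^w|^2\\
&+g(\bar\psi_1^w\psi_2^w+{\rm c.c.})\Big]-K\sum_i(\bar\psi_i^L\psi_i^R+{\rm c.c.}),\qquad g=\Omega/2 .
\end{aligned}\tag{1}
$$

This is the finite-mode Hamiltonian of [4] without its overlap corrections, to which we return in Section 4. We assume $K>0$ and $U_1>0$.

The total number $N=N^L+N^R$ is conserved. We write $z=(N^L-N^R)/N$ for the imbalance and $h_{\rm top}$ for the topological entropy of the flow at fixed $N$. We also set

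$$
n=\frac N2,\quad \alpha=U_1-U_{12},\quad \beta=U_2-U_{12},\quad \kappa=\frac{U_{12}}{U_1},\quad \lambda=\sqrt{2K(U_1N-2K)} .
$$

Suppose $\Omega=0$ and species 2 is absent. With $p=Nz/2$ and the relative phase $\theta$, the Hamiltonian is, up to a constant,

$$
h_0=U_1p^2-2K\sqrt{n^2-p^2}\,\cos\theta .
$$

For $U_1N>2K$ it has a saddle at $(\theta,p)=(\pi,0)$. On the level of the saddle, $\dot p^2=p^2(\lambda^2-U_1^2p^2)$. There are therefore two homoclinic loops,

$$
U_1p(t)=\pm\lambda\,{\rm sech}\,\lambda t. \tag{2}
$$

## 3. The finite-mode system near the separatrix

After eliminating the overall phase, we shall bring $H$ to the form

$$
H=h(\xi)+c^\dagger A(\xi)c+H_4(\xi,c)+H_e(\xi,c). \tag{3}
$$

Here $\xi$ is a canonical pair and $c\in\mathbb C^2$. The matrix $A$ is Hermitian, $H_4=O(|c|^4)$, and $H_e$ is a small remainder. The function $h$ has a saddle $\xi_*$ with two loops $\xi_s(t)$, $s=\pm1$. We denote the eigenvalues of $A_*=A(\xi_*)$ by $\omega\pm k$.

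Let $\Phi_s(t)$ be the propagator of $i\dot c=A(\xi_s(t))c$, and put

$$
V_s^\pm=\lim_{t\to\pm\infty}e^{iA_*t}\Phi_s(t),\qquad S_s=V_s^+(V_s^-)^{-1}.
$$

The *scattering angle* $\rho\in[0,\pi/2]$ is defined by letting $\sin\rho$ be the modulus of the off-diagonal entries of $S_s$ in the eigenbasis of $A_*$. By the symmetry $L\leftrightarrow R$, it is the same for both loops. Below, $\tau_x,\tau_z,\tau_\pm$ are Pauli matrices acting on $(c_L,c_R)$.

**Lemma 1.** *For $\Omega=0$ and $U_1N>2K$, the Hamiltonian has the form (3) with $H_e=0$, $k=K$, $\omega=\delta-\alpha n-K$, and*

$$
\sin\rho=|\sin\pi\kappa|\;{\rm sech}(\pi K/\lambda). \tag{4}
$$

*Proof.* Write $\psi_1^{L,R}=(\sigma\pm d)/\sqrt2$ and $c_w=\psi_2^w$. Fix the overall phase by $d=(N-|\sigma|^2-|c|^2)^{1/2}>0$, and take $\xi=\sqrt2({\rm Re}\,\sigma,{\rm Im}\,\sigma)$. On the loops (2) we have $d^2\ge 2K/U_1$, so the chart is regular there. Then

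$$
A=\delta+U_{12}(n+p\tau_z)-K\tau_x-\mu(\xi),
$$

where the scalar $\mu$ equals $U_1n+K$ at the saddle. Up to a scalar, the equation along a loop is

$$
i\dot c=(\pm\kappa\lambda\,{\rm sech}(\lambda t)\,\tau_z-K\tau_x)c .
$$

This is the Rosen–Zener problem [11]. Its transition probability between the eigenvectors of $\tau_x$ is $\sin^2(\pi\kappa)\,{\rm sech}^2(\pi K/\lambda)$. ∎

For $\Omega\ne0$ we use Neishtadt's averaging theorem [12] in the following form. "Invariant" and "mean" refer to the rotations $c\to e^{i\varphi}c$.

**Lemma 2.** *Let $H=\nu|c|^2+Z+f$ be analytic on an invariant complex domain of fixed size, in coordinates with bounded Poisson brackets. Let $Z$ be invariant, with vector field $O(B)$. Let $f=O(F)$ have zero mean. Suppose $F\le B$ and $B/|\nu|\to0$.*

*Then, on a slightly smaller domain, a canonical map within $O(F/|\nu|)$ of the identity turns $H$ into*

$$
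\nu|c|^2+Z+Z_1+O(Fe^{-c_0|\nu|/B}),
$$

*where $c_0>0$ and $Z_1=O(F^2/|\nu|)$ is invariant. The symmetry $L\leftrightarrow R$ is preserved.*

*Proof.* One averaging step uses a generator of size $O(F/|\nu|)$. If the domain shrinks by $\Delta$, the new zero-mean part is $O\big(F(B/\Delta+F/\Delta^2)/|\nu|\big)$, and the invariant part changes by $O(F^2/|\nu|\Delta^2)$. Take one step with $\Delta$ fixed, which reduces $F$ to $O(FB/|\nu|)$. Then take steps with $\Delta=CB/|\nu|$, where $C$ is large. Each of them halves the zero-mean part, and of order $|\nu|/B$ steps are available. The corrections sum geometrically, and every step commutes with the symmetry. ∎

**Lemma 3.** *Fix all the couplings, with $\alpha\neq0$, and let $N\to\infty$. Then $H$ can be brought to the form (3) with $H_e=O(e^{-c_0\sqrt N})$, $\omega=-\alpha n+O(1)$, $k=K+O(N^{-2})$, and*

$$
\sin\rho=|\sin\pi\kappa_{\rm eff}|\;{\rm sech}\frac{\pi K}{\lambda}+O(N^{-5/2}),\qquad
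\kappa_{\rm eff}=\kappa-\frac{2\beta\,\Omega^2}{\alpha^2U_1N^2}. \tag{5}
$$

*The corresponding formula for $\cos\rho$ has the same error.*

*Proof.* Put $\psi_1^w=(n_w-|c_w|^2)^{1/2}e^{-i\chi_w}$ and $\psi_2^w=c_we^{-i\chi_w}$, with $n_{L,R}=n\pm p$ and $\theta=\chi_L-\chi_R$. The variables $(\theta,p,c)$ are canonical, and

$$
\begin{aligned}
H=\sum_w\Big[&\tfrac{U_1}2n_w^2+(\delta-\alpha n_w)|c_w|^2+\tfrac{\alpha+\beta}2|c_w|^4+g\sqrt{n_w-|c_w|^2}\,(c_w+\bar c_w)\Big]\\
&-2K\sqrt{(n_L-|c_L|^2)(n_R-|c_R|^2)}\cos\theta-K(e^{i\theta}\bar c_Lc_R+{\rm c.c.}).
\end{aligned}
$$

Let $\varepsilon=n^{-1/2}$. We work on a fixed complex domain of $(\theta,\varepsilon p,c)$ and make the canonical substitution

$$
c_w\to c_w+\gamma_w,\qquad \theta\to\theta+2\sum_w\frac{d\gamma_w}{dp}\,{\rm Im}\,c_w,\qquad \gamma_w=\frac{g}{\alpha\sqrt{n_w}} .
$$

It cancels the terms $g\sqrt{n_w}(c_w+\bar c_w)$. Since $\gamma_w=O(\varepsilon)$ and the shift of $\theta$ is $O(\varepsilon^3)$, the remaining zero-mean part is $O(\varepsilon)$. We now compute the mean.

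*On-site terms.* For real $\gamma$,

$$
\langle|c+\gamma|^4\rangle=|c|^4+4\gamma^2|c|^2+\gamma^4,\qquad
\langle|c+\gamma|^2(c+\bar c+2\gamma)\rangle=4\gamma|c|^2+2\gamma^3 .
$$

So the mean of the bracket for well $w$ exceeds its value at $g=0$ by

$$
\frac{g^2}{\alpha}+\frac{\delta g^2}{\alpha^2n_w}+\frac{2\beta g^2}{\alpha^2n_w}|c_w|^2+O(\varepsilon^4).
$$

*Tunneling terms.* The shift of $\theta$ is linear in ${\rm Im}\,c$, and it changes the mean by $O(\varepsilon^4)$. The shift of $c$ adds to the mean the quadratic part of these terms evaluated at $c=\gamma$, up to $O(\varepsilon^4)$. This addition is

$$
K\cos\theta\,\big[(n_R/n_L)^{1/4}\gamma_L-(n_L/n_R)^{1/4}\gamma_R\big]^2=O(\varepsilon^4).
$$

Now use $1/n_{L,R}=1/n\mp p/n^2+O(\varepsilon^4)$. Apart from a constant and a constant multiple of $|c|^2$, the mean of $H$ is

$$
H|_{g=0}-\frac{2\beta g^2}{\alpha^2n^2}\,p\,(|c_L|^2-|c_R|^2)+O(\varepsilon^4).
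$$

Apply Lemma 2 with $\nu=-\alpha n$, $B=O(1/\varepsilon)$ and $F=O(\varepsilon)$. Then $Z_1=O(\varepsilon^4)$. We obtain (3) with $h=h_0+{\rm const}+O(\varepsilon^4)$ and, up to a scalar,

$$
A=\Big(\kappa_{\rm eff}U_1p-\tfrac12\partial_ph_0\Big)\tau_z-K(e^{i\theta}\tau_++e^{-i\theta}\tau_-)+O(\varepsilon^4). \tag{6}
$$

Without the error terms, the substitution $c\to e^{i\theta\tau_z/2}c$ turns (6) along (2) into the Rosen–Zener problem with $\kappa_{\rm eff}$ in place of $\kappa$.

It remains to bound the errors. At the saddle, the error in (6) commutes with $\tau_x$ by symmetry. It can therefore be absorbed into the scalar and into a change of $K$ by $O(\varepsilon^4)$. What is left vanishes at the saddle, so its norm has integral $O(\varepsilon^4/\lambda)=O(\varepsilon^5)$ along a loop.

Since $h_0$ is of size $\varepsilon^{-2}$, the loops of $h$ differ from (2) by $O(\varepsilon^6)(1+\lambda|t|)e^{-\lambda|t|}$ in $(\theta,\varepsilon p)$. This changes the traceless part of $A$ by $O(\varepsilon^6)$ in $L^1(dt)$. All the propagators are unitary, so Duhamel's formula gives (5). ∎

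## 4. Chaotic mixing of Josephson oscillations and self-trapped dynamics

Consider a family of systems (3) with a large parameter $\Lambda$. We call a quantity *tame* if it is $O(\Lambda^C)$ for some $C$, and *negligible* if it is $O(\Lambda^{-C})$ for every $C$.

**Proposition.** *Assume the following.*

1. *After the momentum in $\xi$ and the time are rescaled by factors that are tame together with their inverses, $h$ converges to a Hamiltonian with a saddle and two loops. The convergence is uniform on a fixed complex neighborhood of those loops.*
2. *On that neighborhood, and for $c$ in a fixed ball, $A$ and $H_4$ are analytic and tame, and $H_e$ is analytic with $|H_e|\le e^{-\Lambda}$.*
3. *Both loops have the same angle $\rho$, and $1/\omega$, $1/k$, $1/\sin\rho$ and $1/\cos\rho$ are tame.*

*Let $\lambda$ be the exponent of the saddle, and let $T_0$ be tame with $\lambda T_0\ge\Lambda^{2/3}$. Then for large $\Lambda$ there is an energy level with the following property. For every sequence $(s_j)\in\{\pm1\}^{\mathbb Z}$, some orbit on this level has $c(t)$ negligible and*

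$$
\xi(t)=\xi_*+\sum_j[\xi_{s_j}(t-t_j)-\xi_*]+\text{negligible},
$$

*where the gaps $t_{j+1}-t_j$ lie within $o(1)$ of $[T_0,T_0+\pi/k]$. Moreover,*

$$
h_{\rm top}\ge\frac{\ln2}{T_0+\pi/k+o(1)} .
$$

The proof is in the Appendix. We now apply the criterion to (1).

**Theorem 1.** *Let $\Omega\neq0$, and let $\delta$ be arbitrary.*

*(a) If $U_1=U_2=U_{12}$, then (1) is Liouville integrable and $h_{\rm top}=0$ for every $N$.*

*(b) Suppose that $U_{12}\neq U_1$, and that either $\kappa\notin\mathbb Z$ or $U_{12}\ne U_2$. Then for all sufficiently large $N$,*

$$
h_{\rm top}\ge K/5 .
$$

*On one energy level, every sequence $(s_j)\in\{\pm1\}^{\mathbb Z}$ is realized by an orbit with*

$$
z(t)=\frac{2\lambda}{U_1N}\Big[\sum_js_j\,{\rm sech}\,\lambda(t-t_j)+o(1)\Big]. \tag{7}
$$

*The error is uniform in $t$ and in the sequence. The numbers $K(t_{j+1}-t_j)$ lie within $o(1)$ of $[\frac14,\frac14+\pi]$.*

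*In particular, for $U_1=U_2=U$, the entropy vanishes for all $N$ if and only if $U_{12}=U$.*

*Proof.* (a) This elementary case is included for completeness. Arrange the amplitudes in a matrix $\Psi=(\psi_i^w)$, and let $G=\Psi^\dagger\Psi$. Then $i\dot\Psi=h_s\Psi+\Psi M(G)$, where

$$
h_s=\begin{pmatrix}0&g\\g&\delta\end{pmatrix},\qquad
M=\begin{pmatrix}U_1G_{LL}&-K\\-K&U_1G_{RR}\end{pmatrix}.
$$

Hence $\dot G=i[M,G]$. The functions $N$, $H$, $\det G$ and ${\rm tr}(\Psi^\dagger h_s\Psi)$ are independent integrals in involution.

The flow of $G$ has one degree of freedom on each sphere of fixed spectrum, so its entropy is zero. Two solutions with the same $G$ solve the same unitary linear equation, so their distance is constant. By Bowen's inequality [13], the entropy of a flow is at most that of a factor plus the supremum of the entropies of the fibers. Thus $h_{\rm top}=0$.

(b) Use Lemma 3, with $\Lambda$ a small multiple of $\sqrt N$ and $T_0=1/(4K)$. Assumptions 1 and 2 hold because $\varepsilon^2h_0\to U_1(\varepsilon p)^2-2K\cos\theta$.

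For assumption 3, note first that $\cos\rho\ge\tanh(\pi K/\lambda)-O(N^{-5/2})$, and this lower bound is of order $N^{-1/2}$. If $\kappa\notin\mathbb Z$, then $\sin\rho\to|\sin\pi\kappa|>0$. If $\kappa\in\mathbb Z$, then $\beta\ne0$, and (5) gives

$$
\sin\rho=\frac{2\pi|\beta|\,\Omega^2}{\alpha^2U_1N^2}+O(N^{-5/2}). \tag{8}
$$

The Proposition therefore applies. The changes of variables move $\varepsilon p$ by $o(1)$, which gives (7). Finally, $\ln2/(\pi+\frac14)>\frac15$. ∎

In (7), a run of equal signs is self-trapped motion, and alternating signs are Josephson oscillations. An orbit can thus stay self-trapped for any prescribed number of pulses and then switch wells.

For $U_{12}=0$ and $\Omega=0$, the species form two independent integrable junctions. In that case the Rabi coupling is the sole cause of the chaos, and (8) measures its effect.

At fixed $N$, the same criterion covers both ends of the range of $\Omega$.

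**Theorem 2.** *Fix $N$ and all the couplings except $\Omega$.*

*(a) Suppose $U_1N>2K$, $\kappa\notin\mathbb Z$ and $\delta\neq K+\alpha N/2$. Then $h_{\rm top}>0$ for all sufficiently small $|\Omega|$, including $\Omega=0$.*

*(b) Put $\bar U=(U_1+U_2+2U_{12})/4$ and $\bar\kappa=(U_1+U_2)/(2\bar U)$. Suppose $|\bar U|N>2K$ and $\bar\kappa\notin\mathbb Z$. Then $h_{\rm top}>0$ for all sufficiently large $|\Omega|$, and*

$$
\lim_{|\Omega|\to\infty}\sin\rho=|\sin\pi\bar\kappa|\;{\rm sech}\frac{\pi K}{\sqrt{2K(|\bar U|N-2K)}} .
$$

*In both cases every sequence is realized as in (7), with bounded gaps for each fixed $\Omega$. In (b), $|\bar U|$ replaces $U_1$ in (7) and in $\lambda$.*

*Proof.* (a) Use Lemma 1, and put the Rabi term into $H_e$. Take $T_0=\Lambda$, with $\Lambda$ large and $|\Omega|$ at most a small multiple of $e^{-\Lambda}$.

(b) Complex conjugation followed by $\psi^R\to-\psi^R$ reverses the signs of all couplings except $K$. We may therefore assume $\bar U>0$.

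Use the chart of Lemma 1 for the dressed amplitudes $(\psi_1\pm\psi_2)/\sqrt2$. The Rabi term becomes $gN-\Omega|c|^2$. If $n_\pm$ are the dressed populations of a well, then $|\psi_1|^2-|\psi_2|^2$ has mean zero and mean square $2n_+n_-$. The mean interaction is thus the known dressed one [14],

$$
\tfrac{\bar U}2(n_+^2+n_-^2)+\tfrac{U_1+U_2}{2}\,n_+n_- .
$$

The detuning averages to a constant. Apply Lemma 2 with $\nu=-\Omega$ and $B,F=O(1)$. It gives (3) with $H_e=O(e^{-c_0|\Omega|})$. Apart from the scalar $-\Omega$ in $A$, the functions $h$ and $A$ are within $O(1/|\Omega|)$ of those of Lemma 1 for the dressed couplings. Hence $\rho$ converges to the stated value. The Proposition applies with $\Lambda=T_0=c_0|\Omega|/2$. ∎

Both parts of Theorem 2 cover the values $UN=30K$ and $U_{12}=-0.01U$ of the first example in [4]. Once the parameters are fixed, any sufficiently small analytic perturbation that conserves $N$ can be absorbed into $H_e$. The chaos in both theorems therefore persists under sufficiently small overlap corrections or a small tilt of the wells.

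## 5. Conclusion

For the symmetric repulsive junction with nonzero Rabi coupling, $U_{12}=U$ is the only case that is regular at all atom numbers. This replaces the numerical evidence of [4] by a classification with an explicit entropy bound. The scattering angle also qualifies the observation that complexity grows with $\Omega$. At large $N$ it grows as $\Omega^2$ for integer $U_{12}/U\ne1$, while for other ratios it is already nonzero at $\Omega=0$. Under the conditions of Theorem 2(b), it saturates as $|\Omega|\to\infty$.

The results have three limits.

- They concern the four-mode model, not the Gross–Pitaevskii equations.
- The chaotic orbits we construct lie in a very thin layer around the separatrix. We estimate neither the volume of the chaotic region nor the thresholds in $N$ and $\Omega$.
- For unequal $U_1,U_2>0$, Theorem 1 and its version with the species exchanged leave one family undecided. In it, $U_{12}$ equals the larger of $U_1,U_2$ and is an integer multiple of the smaller.

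## Appendix. Proof of the Proposition

Normalize $h(\xi_*)=0$. Put $r=e^{-\sqrt\Lambda}$ and $\varpi=\omega/k$. We work on the energy level $H=r^2\omega$. Estimates of the form $O(r^2)$ and $O(r^4)$ include tame factors.

**Step 1: flights between loops.** Let $\Sigma_s$ be a short segment through $\xi_s(0)$, transverse to the loop. Take $T\in[T_0/2,\,T_0+2\pi/k]$ and $|c(0)|\le2r$. A *flight* is an orbit segment with $\xi(0)\in\Sigma_s$ and $\xi(T)\in\Sigma_{s'}$ that stays close to

$$
\hat\xi(t)=\xi_s(t)+\xi_{s'}(t-T)-\xi_* .
$$

This path satisfies the equations of $h$ and the boundary conditions up to tame multiples of $e^{-\lambda T/2}\ll r^2$.

In the rescaled variables, the linearization along each half-loop has an exponential dichotomy [15]. Its solutions that decay toward the saddle are the multiples of $\dot\xi_s$, which is transverse to $\Sigma_s$. The linearized boundary value problem therefore has an inverse bounded in the supremum norm, uniformly in $T$ and $\Lambda$.

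Given $\xi(\cdot)$, the function $c/r$ solves a unitary linear initial value problem with an $O(r^2)$ perturbation. It depends on $\xi(\cdot)$ with a tame Lipschitz constant, and it acts back on $\xi$ with a force $O(r^2)$. The contraction principle gives a locally unique flight, with $\xi=\hat\xi+O(r^2)$ and

$$
c(T)/r=(V_{s'}^-)^{-1}e^{-iA_*T}V_s^+\,c(0)/r+\text{negligible}.
$$

At time $T/2$ we have $h(\xi)=O(r^4)$, because $\xi_*$ is a critical point. So the energy of the flight satisfies

$$
H/r^2=(V_s^+c(0))^\dagger A_*(V_s^+c(0))/r^2+\text{negligible}.
$$

The same argument works for complex $c(0)/r$, $\bar c(0)/r$ and $T$ within $\Lambda^{-C}$ of the real domain. By Cauchy's estimates, the derivatives of these errors are negligible too.

**Step 2: passage through a loop.** In the eigenbasis of $A_*$, write

$$
S_s=D_s^+QD_s^-,\qquad Q=\begin{pmatrix}\cos\rho&-i\sin\rho\\-i\sin\rho&\cos\rho\end{pmatrix},
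$$

with $D_s^\pm$ diagonal and unitary. On $\Sigma_s$, define the incoming amplitude $u=D_s^-V_s^-c/r$ and the outgoing amplitude $u'=Qu$. Use the coordinates

$$
u=\Big(\sqrt{\tfrac{J+X}2}\,e^{-i(\varphi+x)},\ \sqrt{\tfrac{J-X}2}\,e^{-i(\varphi-x)}\Big)
$$

near $J=1$, $X=x=0$, and primed coordinates for $u'$. The Liouville form of $u$ is $J\,d\varphi+X\,dx$.

We have $J'=J$. Put $\Gamma=\varphi'-\varphi$. Comparing phases in $u'=Qu$ gives

$$
|u_1|\cos\rho\,\sin(\Gamma+x'-x)=|u_2|\sin\rho\,\cos(\Gamma+x+x'),
$$

$$
|u_2|\cos\rho\,\sin(\Gamma-x'+x)=|u_1|\sin\rho\,\cos(\Gamma-x-x').
$$

Their product yields

$$
\sin^2\Gamma=\sin^2\rho\,\cos^2(x+x')+\cos^2\rho\,\sin^2(x'-x).
$$

Thus $\Gamma$ is a function of $(x,x')$, with

$$
\Gamma=\rho+\tfrac12\cot\rho\,(x'-x)^2-\tfrac12\tan\rho\,(x+x')^2+\text{quartic terms}. \tag{A1}
$$

Since $Q$ preserves the Liouville form, $X=J\Gamma_x$ and $X'=-J\Gamma_{x'}$.

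Introduce $\vartheta=\varphi-\varpi x$ and $Y=X+\varpi(J-1)$. The Liouville form becomes $J\,d\vartheta+Y\,dx+\varpi\,dx$, and $u^\dagger A_*u=\omega+kY$. The relation $u'=Qu$ reads

$$
\vartheta'-\vartheta=\Gamma-\varpi(x'-x),\quad Y=\varpi(J-1)+J\Gamma_x,\quad Y'=\varpi(J-1)-J\Gamma_{x'}. \tag{A2}
$$

**Step 3: the action.** Fix a finite word $s_1,\dots,s_M$, and index the coordinates at the $j$-th loop by $j$. By Step 1, the $j$-th flight multiplies $u_j'$ by $D^-_{s_{j+1}}e^{-iA_*T}D^+_{s_j}$, up to a negligible error. This advances $x$ by $kT$ plus a constant, modulo $\pi$. Choose $T$ near the value in $[T_0,T_0+\pi/k)$ for which that advance vanishes.

On our energy level, the flights then satisfy

$$
J_{j+1}=J_j,\qquad \vartheta_{j+1}=\vartheta_j'+b_j,\qquad Y_j'=Y_{j+1}=0
$$

up to negligible errors. Here $b_j$ is a constant depending only on $(s_j,s_{j+1})$. By the inverse function theorem, the flights are parametrized by $(\vartheta'_j,x_j',J_{j+1},x_{j+1})$, where $|x_j'|$, $|x_{j+1}|$ and $|J_{j+1}-1|$ are at most $\Lambda^{-C}$.

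Along a family of orbit segments of fixed energy, the difference between the Liouville forms at the two ends is the differential of the action integral. The contribution of $\xi$ to each form is exact, since $\Sigma_s$ is a segment. Hence there is a function $R_j$ of these four parameters, $2\pi$-periodic in $\vartheta_j'$, such that

$$
dR_j=(J_{j+1}-J_j)\,d\vartheta_j'-(\vartheta_{j+1}-\vartheta_j'-b_j)\,dJ_{j+1}+Y_{j+1}\,dx_{j+1}-Y_j'\,dx_j'. \tag{A3}
$$

All four coefficients are negligible. So $R_j$, normalized to vanish at one point, is negligible in $C^2$.

Put $y_j=(J_j,x_j,x_j')$ and $v_j=\vartheta_j'-\vartheta_{j-1}'-b_{j-1}-\rho$, with $b_0=0$. Define

$$
\mathcal A=\sum_{j=1}^M\mathcal L(y_j,v_j)+\sum_{j=1}^{M-1}R_j,\qquad
\mathcal L=(J-1)[v+\varpi(x'-x)]-J(\Gamma-\rho).
$$

By (A3), stationarity in $\vartheta_j'$ says that the $j$-th flight starts with the value $J_j$. Stationarity in $y_j$ is exactly (A2). At a stationary point, consecutive flights therefore have the same $c$ on $\Sigma_{s_j}$. They also have the same $\xi$, because their energies agree and $H$ is strictly monotone along $\Sigma_{s_j}$. So they join into a true orbit.

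**Step 4: control of the drift.** At $v=0$, the function $\mathcal L$ has a critical point at $y=(1,0,0)$. By (A1), its Hessian there in the variables $(J,\,x'-x,\,x+x')$ is

$$
\begin{pmatrix}0&\varpi&0\\ \varpi&-\cot\rho&0\\0&0&\tan\rho\end{pmatrix},
$$

which has a tame inverse. The critical point continues to a branch $y^0(v)$. Write its critical value as $-\ell(v)$. Then

$$
\ell(0)=\ell'(0)=0,\qquad \ell''(0)=\varpi^{-2}\cot\rho,\qquad J-1=-\ell'(v).
$$

Choose $a,v_*>0$ with tame inverses so that, for $|v|\le v_*$, we have $\ell''\ge a$ and $y^0(v)$ lies well inside the domain of Step 3.

Let $\mathcal D$ be the set of $(\vartheta'_0,\dots,\vartheta'_M)$ with all $|v_j|\le v_*$. Each equation $\partial\mathcal A/\partial y_j=0$ involves only neighboring indices. A contraction in the supremum norm therefore solves these equations on $\mathcal D$, with $y_j-y^0(v_j)$ negligible, uniformly in $M$. Let $W$ be the resulting value of $-\mathcal A$. It has the following two properties, where $\eta$ is negligible and independent of $M$ and of the word.

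(i) For $1\le j<M$,

$$
\big|\partial W/\partial\vartheta_j'-\ell'(v_j)+\ell'(v_{j+1})\big|\le\eta .
$$

This follows from stationarity in $y$.

(ii) Suppose $m$ consecutive $v_j$ are changed, within $\mathcal D$, so that their sum changes by $\pm2\pi$. Keep $\vartheta_0'$ and the other $v_j$ fixed. Then the change in $W$ differs from the change in $\sum\ell(v_j)$ by at most $m\eta$.

To prove (ii), multiply the terms $R_j$ that involve the $y$ variables of this block by a parameter in $[0,1]$. There are at most $m+1$ of them. By stationarity, the derivative of the critical value in this parameter is their sum, so it is at most $m+1$ times a negligible quantity. When the parameter is zero, the action splits into the block and two outer pieces. The left piece is unchanged. In the right piece all the angles are shifted by $2\pi$, which does not change its value. This proves (ii).

The function $W$ is invariant under a common shift of all angles by $2\pi$, so it attains its minimum on $\mathcal D$. Consider a minimizer.

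If $v_j>v_{j+1}$, then decreasing $\vartheta_j'$ is an admissible variation. Hence $\partial W/\partial\vartheta_j'\le0$, and (i) gives $v_j-v_{j+1}\le\eta/a$. The opposite case is symmetric, so

$$
|v_j-v_{j+1}|\le\eta/a\quad\text{for all }j .
$$

Let $m=\lceil8\pi/v_*\rceil$, which is tame, and take $M\ge m$. Suppose that $v_j=v_*$ for some $j$. Since $m\eta/a$ is negligible, some block of $m$ consecutive values has all $v_j\ge v_*/2$. Lower each of them by $2\pi/m\le v_*/4$. This decreases $\sum\ell(v_j)$ by at least $\pi av_*/2$, which exceeds $m\eta$. By (ii), $W$ decreases, a contradiction. The case $v_j=-v_*$ is excluded in the same way.

The minimizer is therefore interior. It is a stationary point of $\mathcal A$ and gives a true orbit that realizes the word.

**Step 5: infinite sequences and entropy.** All the bounds are independent of the word and its length. Apply them to longer and longer central pieces of a sequence $(s_j)$. A limit point of the states at the zeroth crossing gives the required orbit.

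The orbits that obey these bounds form a compact invariant set. Its return map to $\Sigma_+\cup\Sigma_-$ has the full two-symbol shift as a factor, and so has an invariant measure of entropy at least $\ln2$. The return time is at most $T_0+\pi/k+o(1)$. By Abramov's formula [16], the entropy of the suspended measure is that of the return map divided by the mean return time. This gives the stated bound. ∎

## References

1. A. Smerzi, S. Fantoni, S. Giovanazzi and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).
2. X.-Q. Xu, L.-H. Lu and Y.-Q. Li, Phys. Rev. A **78**, 043609 (2008); I. I. Satija et al., Phys. Rev. A **79**, 033616 (2009).
3. C. Wang, P. G. Kevrekidis, N. Whitaker and B. A. Malomed, arXiv:0805.0023.
4. G. Mazzarella, B. Malomed, L. Salasnich, M. Salerno and F. Toigo, arXiv:1012.2989.
5. D. D. Solnyshkov, R. Johne, I. A. Shelykh and G. Malpuech, Phys. Rev. B **80**, 235303 (2009).
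6. F. Kh. Abdullaev and R. A. Kraenkel, arXiv:cond-mat/0004117; W.-C. Syu, D.-S. Lee and C.-Y. Lin, arXiv:2001.07379.
7. L. M. Lerman, Selecta Math. Soviet. **10**, 297 (1991); A. Mielke, P. Holmes and O. O'Reilly, J. Dyn. Diff. Eq. **4**, 95 (1992); C. Grotta Ragazzo, Commun. Math. Phys. **166**, 255 (1994).
8. O. Koltsova, L. Lerman, A. Delshams and P. Gutiérrez, Physica D **201**, 268 (2005); W. Giles, J. Lamb and D. Turaev, arXiv:1512.02148.
9. A. J. Homburg, J. Lamb and D. Turaev, arXiv:2207.10624.
10. J. N. Mather, J. Amer. Math. Soc. **4**, 207 (1991); S. Bolotin and D. Treschev, Nonlinearity **12**, 365 (1999).
11. N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932).
12. A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); J. Brüning, S. Yu. Dobrokhotov and M. A. Poteryakhin, Math. Notes **70**, 599 (2001).
13. R. Bowen, Trans. Amer. Math. Soc. **153**, 401 (1971).
14. C. P. Search and P. R. Berman, Phys. Rev. A **63**, 043612 (2001); S. D. Jenkins and T. A. B. Kennedy, Phys. Rev. A **68**, 053607 (2003).
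15. K. J. Palmer, J. Differential Equations **55**, 225 (1984).
16. L. M. Abramov, Dokl. Akad. Nauk SSSR **128**, 873 (1959).
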